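\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\kb}{\bar{k}}
\newcommand{\Ea}{{\mathcal E}}
\newcommand{\Oa}{{\mathcal O}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\ER}{{\mathcal E}_R}
\newcommand{\EL}{{\mathcal E}_L}
\newcommand{\RE}{{\mathcal R\mathcal E}}
\newcommand{\LE}{{\mathcal L\mathcal E}}
\newcommand{\Der}{{\rm D}}
\newcommand{\Kern}{{\rm K}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sHom}{{\mathcal H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large A Short Proof of Horja's Theorem on \\ $EZ$--Spherical Twists}

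\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Horja proved that the two twists defined by an $EZ$--spherical object are inverse
automorphisms of the derived category of a smooth quasi--projective variety. We give a
short proof of the full theorem. It comes down to the fact that two non--zero morphisms
in a one--dimensional space have isomorphic cones. {\it MSC (2020): 14F08; 18G80.}
\end{abstract}

\section{Introduction}

Consider smooth quasi--projective varieties over an algebraically closed field $\kb$ of any
characteristic, arranged as follows (superscripts are dimensions):
\begin{equation}\label{diag:gen}
\begin{split}
\xymatrix{
E^{n-d} \; \ar@{^{(}->}[r]^-i \ar[d]_q & X^n \\
Z^{n-d-k}&
}
\end{split}
\end{equation}
Here $E$ is proper, $i$ is a closed embedding and $q$ is flat. Fix a line bundle $\theta$ on $Z,$
assumed to exist, with $q^*(\theta\otimes\omega_Z^{-1})\cong i^*\omega_X^{-1}.$ Guided by mirror
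symmetry, Horja \cite{Horja} singled out the $EZ$--spherical objects $\Ea$ on $E,$ attached
to each of them two kernels $\ER,\EL$ on $X\times X,$ and proved that these induce inverse
automorphisms of the bounded derived category $\Der(X).$ When $Z$ is a point, the automorphisms
are twists of Seidel and Thomas \cite{ST}.

The purpose of this note is to prove this result (theorem \ref{thm}) by a simpler argument.
The geometric tools are base change, the projection formula, Grothendieck duality and the
Koszul complex. No result of \cite{Horja} or of the theory of spherical functors is assumed.

The original proof takes place on $X\times X.$ It computes three families of Hom groups there and
then passes through several long exact sequences and a nine--diagram. Later proofs start from
the functor $F=i_*(\Ea\otimes q^*(-))$ and its left and right adjoints $L,R$; see Huybrechts
\cite[\S 8.4]{Huy}. The shortest route known to us has two parts. One first computes $RF,$ as
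Addington, Donovan and Meachan do in \cite[\S 1]{ADM} when $\Ea$ is a line bundle and $d>0.$ One
then invokes the theorem of Rouquier \cite{Rou} and Anno and Logvinenko \cite{AL2} that the twist
of a spherical functor is invertible. Addington \cite{Add} proves that theorem with a spanning
class and a diagram chase identifying a counit. Kuznetsov \cite[\S 2.5]{Kuz} has a brief proof, but
its hypothesis, which remains to be checked, is that two specific maps built from units and
counits are invertible. Meachan's short proof \cite{Mea} shows that the two twists are adjoint,
applies the octahedral axiom to two faces of a cube, and quotes a lemma of Johnstone. A separate
spanning class argument then supplies the required invertibility of a canonical map. These three
proofs work with units and counits that have been lifted compatibly to kernels, as in \cite{CW},
or in \cite{AL1} for varieties that are not proper.

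We keep the computation of $RF$ and replace the whole of the second part by section
\ref{sec:proof}, which takes about a page. The point is that the kernels of $R$ and $L$ have only scalar
endomorphisms. Cancelling a direct summand gives an isomorphism $L\ER\cong R[1],$ and we never need to
know which isomorphism it is. It shows that $\Hom(\ER,FR[1])$ is a line. Both $\EL\ER[1]$ and
$\Oa_\Delta[1]$ are cones of non--zero vectors in this line, so they are isomorphic. No canonical
map has to be identified, and no spanning class, enhancement or $2$--categorical adjunction is needed.

Most of the ingredients are known. The Koszul filtration in proposition \ref{prop:RF} is Horja's, and we
arrange it as in \cite{ADM}. Splitting a triple composite by a triangle identity is standard
\cite{Add}, \cite{Mea}. Comparing two generators of a line is the last step of Horja's own proof, and
Kuznetsov also ends by comparing two triangles. Cancellation of summands and uniqueness of maps up to
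scalar are familiar from the work of Cautis and Kamnitzer \cite{CK}. Our contribution is to carry out
Horja's last step by means of kernels from $X$ to $Z.$ There the dimension count and the two
non--vanishing statements all follow from the splittings, and the rest of his argument can be dropped.

\subsection{Notation and standard facts}\label{sec:not}

Varieties are integral, smooth and quasi--projective, so each object $A$ of the bounded derived
category $\Der(V)$ of coherent sheaves is perfect. Its dual is written $A^\vee.$ All functors on sheaves are
derived, while $\Hom$ and $\End$ denote morphisms of degree zero. Triangles are distinguished.

{\it Duality} \cite{RD}, \cite{Conrad}. For a proper morphism $f:V\to W,$ put
$\omega_f=\omega_V\otimes f^*\omega_W^{-1}[\dim V-\dim W].$ The functor $f^!=\omega_f\otimes f^*$ is
right adjoint to $f_*,$ and $f_*\sHom(A,f^!B)\cong\sHom(f_*A,B).$ Since $\omega_f$ is invertible, it follows that
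$f_*(\omega_f\otimes-)$ is left adjoint to $f^*.$

{\it The Koszul formula} (cf.\ \cite[VII.2.5]{SGA6}). If $\iota:V\hookrightarrow W$ is a closed
embedding with normal bundle $N,$ and $M$ is a coherent sheaf on $V,$ then
\begin{equation}\label{eq:koszul}
\Ha^c(\iota^!\iota_*M)\cong\Lambda^cN\otimes M.
\end{equation}
Indeed, the left side is ${\mathcal E}xt^c_W(\iota_*\Oa_V,\iota_*M).$ Compute it with the Koszul
complex of local equations for $V.$ The differentials vanish because the equations annihilate $M,$ and a
change of equations acts through the exterior powers of the transition matrix of $N.$

{\it Kernels} \cite{Mukai}, \cite[\S 5.1]{Huy}. Let $\Kern(V,W)\subset\Der(V\times W)$ be the full
triangulated subcategory of objects with support proper over each factor. Such a kernel $A$ induces
$\Phi_A=p_{2*}(A\otimes p_1^*(-)):\Der(V)\to\Der(W).$ We write convolution as juxtaposition,
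$BA=p_{13*}(p_{12}^*A\otimes p_{23}^*B),$ so that $\Phi_{BA}\cong\Phi_B\circ\Phi_A.$ Convolution is
exact and $\kb$--linear in each variable, and associative up to natural isomorphism. Put $\delta(G)=\Delta_*G$
for $G\in\Der(V)$; the unit is $\one_V=\delta(\Oa_V).$ A proper morphism $f:V\to W$ has the graph kernels
$\Gamma_f=(1,f)_*\Oa_V$ and $\Gamma_f^t=(f,1)_*\Oa_V.$ Base change and the projection formula give,
naturally in a kernel $A,$
\begin{equation}\label{eq:rules}
\begin{gathered}
\Gamma_fA\cong(1\times f)_*A,\qquad \Gamma_f^tA\cong(1\times f)^*A,\qquad A\Gamma_f^t\cong(f\times1)_*A,\\
\delta(G)A\cong p_2^*G\otimes A,\qquad A\,\delta(G)\cong p_1^*G\otimes A.
\end{gathered}
\end{equation}

\section{Main Results}

From now on we are in the situation (\ref{diag:gen}). Let $\nu$ be the normal bundle of $E$ in $X.$
The assumption on $\theta$ reads
\begin{equation}\label{eq:theta}
\Lambda^d\nu[-d]\cong\omega_i\cong\omega_q\otimes q^*\theta[-d-k].
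\end{equation}

\subsection{$EZ$--spherical objects}

For $\Ea\in\Der(E)$ and $0\le c\le d,$ put $N_c=q_*(\Ea^\vee\otimes\Ea\otimes\Lambda^c\nu).$

\begin{definition}[\cite{Horja}, definition 2.1]\label{def:EZ}
The object $\Ea$ is {\bf $EZ$--spherical} in the following two cases:
\begin{itemize}
\item[i)] $d=0,$ and there is a triangle $\Oa_Z\to N_0\to\theta[-k]\to\Oa_Z[1]$;
\item[ii)] $d>0,$ $N_0\cong\Oa_Z,$ and $N_c=0$ for $0<c<d.$
\end{itemize}
\end{definition}

Let $q_1,q_2$ be the projections of the scheme $Y=E\times_ZE,$ and let $j$ be its embedding in $X\times X.$
The twists are built from the kernels
\[
\RE=j_*\big(q_1^*(\Ea^\vee\otimes\omega_i)\otimes q_2^*\Ea\big),\qquad
\LE=j_*\big(q_1^*(\Ea^\vee\otimes\omega_q)\otimes q_2^*\Ea\big).
\]

\subsection{Kernels and their adjoints}

Both of these factor through $Z.$ Define
\begin{align*}
F&=\Gamma_i\,\delta(\Ea)\,\Gamma_q^t\cong(q,i)_*\Ea &&\in\Kern(Z,X),\\
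R&=\Gamma_q\,\delta(\Ea^\vee\otimes\omega_i)\,\Gamma_i^t\cong(i,q)_*(\Ea^\vee\otimes\omega_i)&&\in\Kern(X,Z),\\
L&=\Gamma_q\,\delta(\Ea^\vee\otimes\omega_q)\,\Gamma_i^t\cong(i,q)_*(\Ea^\vee\otimes\omega_q)&&\in\Kern(X,Z),\\
S&=\delta(\theta[-d-k])&&\in\Kern(Z,Z).
\end{align*}
The kernel $S$ has the inverse $S^{-1}=\delta(\theta^{-1}[d+k]).$

\begin{proposition}\label{prop:adj}
Let $\Ea\in\Der(E)$ be arbitrary.
\begin{itemize}
\item[i)] $R\cong SL,$ $FR\cong\RE$ and $FL\cong\LE.$
\item[ii)] For each variety $W$ there are isomorphisms, natural in $A\in\Kern(W,Z)$ and $B\in\Kern(W,X),$
\[
\Hom(FA,B)\cong\Hom(A,RB),\qquad\Hom(B,FA)\cong\Hom(LB,A).
\]
\end{itemize}
\end{proposition}

\begin{proof}
$i)$ The first isomorphism is (\ref{eq:theta}) and the projection formula. Since $q$ is flat,
$\Gamma_q^t\Gamma_q\cong(1\times q)^*\Gamma_q\cong\Oa_Y.$ Hence (\ref{eq:rules}) gives
\[
FR\cong(i\times i)_*\big(p_1^*(\Ea^\vee\otimes\omega_i)\otimes p_2^*\Ea\otimes\Oa_Y\big)\cong\RE.
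\]
For $FL,$ replace $\omega_i$ by $\omega_q.$

$ii)$ By (\ref{eq:rules}), $FA\cong(1\times i)_*\big(p_2^*\Ea\otimes(1\times q)^*A\big).$ The maps $1\times i$
and $1\times q$ are proper, with $\omega_{1\times i}=p_2^*\omega_i$ and $\omega_{1\times q}=p_2^*\omega_q.$
Taking adjoints of the three factors in turn, we get the functor
\[
B\longmapsto(1\times q)_*\big(p_2^*(\Ea^\vee\otimes\omega)\otimes(1\times i)^*B\big),
\]
with $\omega=\omega_i$ for the right adjoint and $\omega=\omega_q$ for the left adjoint. By (\ref{eq:rules}),
its value is $RB,$ respectively $LB.$
\end{proof}

The next statement is the only place where definition \ref{def:EZ} is used.

\begin{proposition}\label{prop:RF}
Let $\Ea$ be $EZ$--spherical. Then there is a triangle
\begin{equation}\label{eq:RF}
\one_Z\longrightarrow RF\longrightarrow S\longrightarrow\one_Z[1],
\end{equation}
and $\End(R)\cong\End(L)\cong\kb.$
\end{proposition}

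\begin{proof}
We have $RF\cong\Psi(K),$ where
\[
K=\delta(\omega_i)\,\Gamma_i^t\,\Gamma_i\cong(1\times i)^!(1\times i)_*\one_E,\qquad
\Psi(M)=\Gamma_q\,\delta(\Ea^\vee)\,M\,\delta(\Ea)\,\Gamma_q^t.
\]
By (\ref{eq:koszul}), $\Ha^c(K)\cong\delta(\Lambda^c\nu).$ By (\ref{eq:rules}), the exact functor $\Psi$ sends
this sheaf to $\delta(N_c).$ If $d=0,$ then $RF\cong\delta(N_0),$ and we apply $\delta$ to the triangle of
definition \ref{def:EZ}. If $d>0,$ then (\ref{eq:theta}) and duality give
\[
N_d\cong q_*\sHom(\Ea^\vee\otimes\Ea,\,q^!\theta[-k])\cong\sHom(N_0,\theta[-k])\cong\theta[-k].
\]
Since $\Psi$ kills $\Ha^c(K)$ for $0<c<d,$ we also have $\Psi(\tau_{<d}K)\cong\delta(N_0)\cong\one_Z.$ So $\Psi$
turns the truncation triangle $\tau_{<d}K\to K\to\Ha^d(K)[-d]$ into (\ref{eq:RF}).

Next we show that $\End(F)\cong\Hom(\one_Z,RF)$ is one--dimensional. If $d+k>0,$ then $\Hom(\one_Z,S)$ and
$\Hom(\one_Z,S[-1])$ are negative Ext groups of sheaves, so they vanish. By (\ref{eq:RF}),
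$\Hom(\one_Z,RF)\cong H^0(\Oa_Z),$ and this ring embeds in $H^0(\Oa_E)=\kb.$

If $d=k=0,$ then $q$ is finite and $N_0$ is a vector bundle of rank two. Therefore $\Ea^\vee\otimes\Ea$ is a
torsion--free sheaf whose rank divides $2.$ That rank is the square of the Euler characteristic of $\Ea$ at the generic
point, so it is $1.$ Thus $\Hom(\one_Z,RF)\cong H^0(\Ea^\vee\otimes\Ea)$ is a finite--dimensional subalgebra of the function
field of $E,$ and again equals $\kb.$

Finally, exchanging the factors $X$ and $Z$ turns $R$ into the kernel $F$ of the object
$\Ea^\vee\otimes\omega_i.$ This object has the same $N_c$ as $\Ea,$ so it is $EZ$--spherical. Hence
$\End(R)\cong\kb,$ and the same holds for $L\cong S^{-1}R.$
\end{proof}

By the two propositions, the spaces
\begin{equation}\label{eq:lines}
\Hom(FR,\one_X)\cong\End(R),\qquad\Hom(\one_X,FL)\cong\End(L)
\end{equation}
are one--dimensional. Choose any non--zero elements $r$ and $l$ in them.

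\begin{definition}\label{def:lr}
The kernels $\ER,\EL\in\Kern(X,X)$ are defined by the triangles
\begin{equation}\label{eq:lr}
FR\xrightarrow{\ r\ }\one_X\longrightarrow\ER\xrightarrow{\ u\ }FR[1],\qquad
FL[-1]\xrightarrow{\ v\ }\EL\longrightarrow\one_X\xrightarrow{\ l\ }FL.
\end{equation}
\end{definition}

These are the kernels of \cite[definition 2.9]{Horja}, because $FR\cong\RE,$ $FL\cong\LE,$ and the morphisms
used there are generators of the same two spaces.

\begin{thm}[\cite{Horja}, theorem 2.11]\label{thm}
If $\Ea\in\Der(E)$ is $EZ$--spherical, then
\[
\EL\ER\cong\one_X\cong\ER\EL.
\]
In particular, $\Phi_{\ER}$ and $\Phi_{\EL}$ are mutually inverse automorphisms of $\Der(X).$
\end{thm}

\subsection{Proof of the theorem}\label{sec:proof}

The following lemma cancels a summand without any information about the maps involved.

\begin{lemma}\label{lemma:cancel}
Let $A\xrightarrow{a}M\xrightarrow{b}B\to A[1]$ be a triangle in a $\kb$--linear triangulated category, with
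$\End(A)\cong\End(B)\cong\kb.$ If $M\cong A\oplus C,$ then $C\cong B.$ If $M\cong B\oplus C,$ then $C\cong A.$
\end{lemma}

\begin{proof}
The two assertions are dual, so we prove the first. Let $p:M\to A$ be the projection. If $pa\neq0,$ then $pa$
is invertible, so $a$ is the inclusion of a complement to $C,$ and $B\cong\cone(a)\cong C.$ If $pa=0,$ then
$p=gb$ for some $g:B\to A.$ This $g$ is a split epimorphism from an indecomposable object to a non--zero one,
hence an isomorphism. So $C[1]\cong\cone(p)\cong\cone(b)\cong A[1]\cong B[1].$
\end{proof}

\begin{proof}[Proof of theorem \ref{thm}]
{\it Step 1: splittings.} Consider the adjunctions of proposition \ref{prop:adj} with $W=X.$ By
(\ref{eq:lines}), $r$ and $l$ are non--zero multiples of the counit of the first and the unit of the second, at
the object $\one_X.$ The triangle identities show that $Rr$ is a split epimorphism and $Ll$ is a split
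monomorphism. As $R\cong SL$ with $S$ invertible, $Lr$ is also a split epimorphism and $Rl$ is also a split
monomorphism. Apply $L$ to the first triangle of (\ref{eq:lr}) and $R$ to the second. Both triangles then split:
$Lu$ is a split monomorphism, $Rv$ is a split epimorphism, and
\[
LFR\cong L\oplus L\ER[-1],\qquad RFL\cong R\oplus R\EL[1].
\]

{\it Step 2: cancellation.} Applying $S^{-1}(-)R$ and $(-)L$ to (\ref{eq:RF}) gives triangles
\[
L\to LFR\to R\to L[1],\qquad L\to RFL\to R\to L[1].
\]
By step 1 and lemma \ref{lemma:cancel},
\begin{equation}\label{eq:key}
L\ER\cong R[1],\qquad R\EL\cong L[-1].
\end{equation}
In particular, these two objects are non--zero. Fix any such isomorphisms.

{\it Step 3: two vectors in a line.} By (\ref{eq:lr}), the morphisms
\[
u:\ER\to FR[1],\qquad l\ER:\ER\to FL\ER\cong FR[1]
\]
have cones $\one_X[1]$ and $\EL\ER[1].$ They lie in the space
\[
\Hom(\ER,FR[1])\cong\Hom(L\ER,R[1])\cong\End(R)\cong\kb.
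\]
Neither is zero, since $Lu$ and $(Ll)\ER$ are split monomorphisms with source $L\ER\neq0.$ So they are
proportional and have isomorphic cones, that is, $\EL\ER\cong\one_X.$

In the same way, the morphisms
\[
v:FL[-1]\to\EL,\qquad r\EL:FL[-1]\cong FR\EL\to\EL
\]
have cones $\one_X$ and $\ER\EL,$ and lie in the space
\[
\Hom(FL[-1],\EL)\cong\Hom(L[-1],R\EL)\cong\End(L)\cong\kb.
\]
Neither is zero, since $Rv$ and $(Rr)\EL$ are split epimorphisms with target $R\EL\neq0.$ Hence
$\ER\EL\cong\one_X.$
\end{proof}

\section{Applications}

Section \ref{sec:proof} uses four facts only: the adjunctions of proposition \ref{prop:adj}, some isomorphism
$R\cong SL$ with $S$ invertible, some triangle (\ref{eq:RF}), and $\End(R)\cong\kb.$ It therefore also proves the
invertibility of other known twists.

\begin{example}
Let $Z$ and $X$ be smooth projective varieties with $m=\dim X-\dim Z>0,$ and let $F\in\Kern(Z,X).$ The
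adjunctions for $W=Z$ and $W=X$ hold with $R$ and $L$ the transposes of $F^\vee\otimes p_Z^*\omega_Z[\dim Z]$ and
$F^\vee\otimes p_X^*\omega_X[\dim X],$ by Mukai's formula for adjoint kernels
\cite[proposition 5.9]{Huy} applied to $\one_W\boxtimes F.$ Suppose that $R\cong L[-m]$ and that
(\ref{eq:RF}) holds with $S=\one_Z[-m].$ Then $\End(F)\cong\kb$ as in proposition \ref{prop:RF}, and dualizing gives
$\End(R)\cong\kb.$ So the two twists are inverse. When $Z$ is a point, this covers all spherical objects on $X$ in
the sense of \cite{ST}. It also covers Addington's twist \cite{Add}, where $Z$ is a complex K3 surface, $X$ is its
Hilbert scheme of two points and $F$ is the universal ideal sheaf, given his computation
$RF\cong\one_Z\oplus\one_Z[-2].$
\end{example}

\begin{remark}
The condition $\End(R)\cong\kb$ holds for every $EZ$--spherical object, but not for every spherical functor.
The argument is therefore not a substitute for the general theorems of \cite{AL2}, \cite{Add}, \cite{Mea}.
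\end{remark}

\end{document}
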